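\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{exam}[equation]{Example}
\newtheorem{introthm}{Theorem}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\ep}{\varepsilon}
\newcommand{\bq}{\boldsymbol q}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}

\title{The threefold way and the complexity of $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\beta=1,2,4$, the average of $f(x_1)\cdots f(x_n)$ over a $\beta$-ensemble is a determinant or a Pfaffian. We prove that for every other real $\beta>0$ this average is at least as hard to compute as the permanent, in each of the circular, Gaussian, Laguerre and Jacobi ensembles. Hence, unless $\mathrm{VP}=\mathrm{VNP}$, Dyson's three values are the only ones with a determinantal or Pfaffian formula of polynomial size. The proof gives each particle its own weight, merges consecutive particles, and uses Stanley's duality to exchange $\beta$ and $4/\beta$. We next show that computing the correlation functions of the Gaussian $\beta$-ensemble to high precision is $\#\mathrm P$-hard for rational $\beta\ne1,2,4$. We also determine the complexity of lattice log-gases, Hankel hyperdeterminants and Jack polynomials of rectangular shape.
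\end{abstract}
\maketitle

\section{Introduction}

\subsection{The three classical values of $\beta$ and our question}

For $\beta>0$ and a measure $\mu$, the $\beta$-ensemble with $n$ particles is the probability measure proportional to
\[\prod_{s<t}|x_s-x_t|^\beta\,d\mu(x_1)\cdots d\mu(x_n).\]
We consider the four classical choices of $\mu$ (see \cite{fo}): arc length on the unit circle (circular), $e^{-x^2/2}dx$ on $\mathbb R$ (Gaussian), $x^{a-1}e^{-x}dx$ on $(0,\infty)$ (Laguerre), and $x^{a-1}(1-x)^{b-1}dx$ on $(0,1)$ (Jacobi). The parameters $\beta,a,b>0$ are fixed. Our main object is the multiplicative average
\[Z_{n,R}(f)=\E\bigl[f(x_1)\cdots f(x_n)\bigr],\]
where $f=\sum_{0\le k\le R}f_kx^k$ on the line and $f=\sum_{|k|\le R}f_kx^k$ on the circle. It is a homogeneous polynomial of degree $n$ in the $f_k$. It is the normalized partition function for the measure $f\,d\mu$, and factoring $f$ turns it into the average of a product of characteristic polynomials.

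For the values $\beta=1,2,4$ of Dyson's threefold way \cite{dy}, the identities of Andr\'eief and de Bruijn \cite{db} express $Z_{n,R}$ as a determinant or a Pfaffian. The exact formulas for correlation functions and gap probabilities follow from this. We ask whether any other value of $\beta$ admits such an expression, or more generally any efficient exact algorithm.

\subsection{Earlier work}

Higher analogs of determinants are known for some other $\beta$. For even $\beta$, Luque and Thibon \cite{lt} wrote the partition function as a Hankel hyperdeterminant, and Matsumoto \cite{mat} related Toeplitz hyperdeterminants to Jack polynomials of rectangular shape. Sinclair \cite{si1} found hyperpfaffian formulas when $\beta$ is a square, or an odd square plus one, as a first step toward solving these ensembles; see \cite{si2} for the recent state of this program. For all $\beta$, the relevant series of Jack polynomials can be summed by the algorithm of Koev and Edelman \cite{ke}, whose cost is subexponential in the degree.

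On the side of lower bounds, hyperdeterminants of unrestricted tensors are hard to compute \cite{ba,gu}, but a Hankel tensor has only $O(n)$ free entries. Some monomial symmetric polynomials are $\mathrm{VNP}$-complete \cite{cls}. By a recent theorem of Bl\"aser, Curticapean, Dutta and Jindal \cite{bcdj}, they are hard when the partition has polynomially many distinct parts, and easy when it has boundedly many. The lower bounds for Schur polynomials in \cite{ck} also need many distinct parts. The partitions attached to $\beta$-ensembles are rectangles, which have only one. In a study of a lattice gas with $\beta=8$, Khasseh and Rajabpour \cite{kr} likewise observed that general hardness results do not cover the rectangular shapes arising there. We know of no earlier hardness result for $Z_{n,R}$ at any $\beta$.

\subsection{The main result}

Recall that $\mathrm{VP}$ consists of the families of polynomials of polynomially bounded degree which have arithmetic circuits of polynomial size. The permanent is complete for $\mathrm{VNP}$, and its evaluation is $\#\mathrm P$-hard \cite{va,bu}. Hardness always refers to oracle reductions (see Section \ref{sec:red}).

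\begin{introthm}[Theorems \ref{thm:circ} and \ref{thm:line}, Proposition \ref{prop:easy}]\label{thm:A}
Fix a real $\beta>0$ and one of the four classical ensembles.
\begin{enumerate}
\item If $\beta\in\{1,2,4\}$, then $(Z_{n,R})$ belongs to $\mathrm{VP}$. For rational parameters it can be evaluated in polynomial time.
\item If $\beta\notin\{1,2,4\}$, then $(Z_{n,R})$ is $\mathrm{VNP}$-hard. For rational parameters its evaluation is $\#\mathrm P$-hard.
\end{enumerate}
\end{introthm}

Part (1) is classical, and our contribution is part (2). Suppose that $\mathrm{VP}\ne\mathrm{VNP}$ over $\C$ and $\beta\ne1,2,4$. Then $Z_{n,R}$ is not a determinant or a Pfaffian of polynomial size whose entries have bounded degree in $f$, even if arbitrary complex constants are allowed. This excludes all formulas of de Bruijn type.

The proof uses Stanley's duality and interpolation in an integer parameter, following the work of Nakasuji and Takeda \cite{nt}. They attach a separate variable to each box, so that weights which a symmetric function adds together remain distinct. They then merge consecutive entries with binomial coefficients, and they control the merging by specializing Jack functions to $1^z$ for a number $z$ which need not be a positive integer. We do not need their theorem on multiple zeta functions, but our steps for particles are loosely analogous to these.

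First, we introduce a polynomial $\Omega^\beta$ in which each particle has its own weight function. For $\beta<2$ we recover it from averages with one common weight (Proposition \ref{prop:sep}). Second, if $\beta$ is not an integer, a specialization to $1^z$ with $z<0$ merges consecutive particles into one of larger charge (Proposition \ref{prop:merge}). This lets us change the exponent to an even integer, where $\Omega$ contains the permanent. Finally, Stanley's duality exchanges $\beta$ and $4/\beta$. The first step fails at $\beta=2$, the second at $\beta=1$, and the third carries $1$ to $4$.

\subsection{Further results}

The $k$-point correlation function of the Gaussian ensemble with $n+k$ particles is an explicit constant times
\[\prod_{i<j}|y_i-y_j|^\beta\prod_ie^{-y_i^2/2}\cdot\mathcal C_n(y),\qquad
\mathcal C_n(y)=\E\prod_{i=1}^k\prod_{s=1}^n|y_i-x_s|^\beta .\]

\begin{introthm}[Theorem \ref{thm:corr}]\label{thm:B}
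For rational $\beta>0$ other than $1,2,4$, it is $\#\mathrm P$-hard to compute $\mathcal C_n(y_1,\ldots,y_k)$ with relative error $2^{-B}$. Here $n,k,B$ are given in unary and the $y_i$ are distinct rational numbers.
\end{introthm}

\begin{introthm}[Corollaries \ref{cor:lattice}, \ref{cor:hankel} and \ref{cor:rect}]\label{thm:C}\leavevmode
\begin{enumerate}
\item Let $\beta$ be a positive integer. Computing
\[S_\beta(n;w_1,\ldots,w_L)=\sum_{1\le x_1<\cdots<x_n\le L}w_{x_1}\cdots w_{x_n}\prod_{s<t}(x_t-x_s)^\beta\]
for positive integers $w_x$ takes polynomial time if $\beta\in\{1,2,4\}$, and is $\#\mathrm P$-complete otherwise.
\item The Hankel hyperdeterminant of each even order $\beta\ge6$ is $\mathrm{VNP}$-hard.
\item Jack polynomials of rectangular shape with a fixed parameter $\alpha>0$ belong to $\mathrm{VP}$ if $\alpha\in\{\frac12,1,2\}$, and are $\mathrm{VNP}$-hard otherwise.
\end{enumerate}
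\end{introthm}

These results concern exact or high-precision computation in the worst case. They say nothing about sampling, or about correlation functions of a fixed order.

\subsection{Organization of the paper}

Section \ref{sec:prelim} collects facts on Jack polynomials and on reductions, and Section \ref{sec:omega} introduces $\Omega^\gamma$. Theorem \ref{thm:A} is proved in Section \ref{sec:circ} for the circle and in Section \ref{sec:line} for the line. Section \ref{sec:further} contains the proofs of Theorems \ref{thm:B} and \ref{thm:C}.

\section{Preliminaries}\label{sec:prelim}

In this section, we fix notation and state the known results that we use. We always write $\theta=\beta/2=1/\alpha$. For $k\in\Z$, the rising factorial $(c)_k=\Gamma(c+k)/\Gamma(c)$ is regarded as a rational function of $c$. A signature is a weakly decreasing $\lambda\in\Z^n$, and we put
\[(c)_\lambda=\prod_{s=1}^n\bigl(c-(s-1)\theta\bigr)_{\lambda_s},\qquad\lambda^*=(-\lambda_n,\ldots,-\lambda_1).\]

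\subsection{Jack polynomials}

The following facts are in \cite{st} and \cite[Chapter VI, \S10]{mac}. Let $P_\lambda$ be the monic Jack function with parameter $\alpha$, and let $Q_\lambda$ be its multiple for which
\begin{equation}\label{eq:cauchy}
\prod_{i,s}(1-x_iy_s)^{-\theta}=\sum_\lambda Q_\lambda(x)P_\lambda(y).
\end{equation}
In $n$ variables, the rule $P_{\lambda+(1^n)}=y_1\cdots y_nP_\lambda$ defines $P_\lambda$ for all signatures. These form a basis of the symmetric Laurent polynomials, unitriangular in the dominance order with respect to the monomial basis. Their coefficients are rational in $\theta$ with no poles for $\theta>0$. We have $P_\lambda(1/y)=P_{\lambda^*}(y)$ and $DP_\lambda=e(\lambda)P_\lambda$, where $\vartheta_s=y_s\partial/\partial y_s$ and
\[D=\sum_s\vartheta_s^2+\theta\sum_{s<t}\frac{y_s+y_t}{y_s-y_t}(\vartheta_s-\vartheta_t),\qquad
e(\lambda)=\sum_s\bigl(\lambda_s^2+(n+1-2s)\theta\lambda_s\bigr).\]
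Let $1^z$ be the specialization which sends every power sum $p_r$ to $z$. We write $\langle\,\cdot\,\rangle_n^\beta$, or $\langle\,\cdot\,\rangle_n$, for the circular average. For a partition $\lambda$ with at most $n$ parts and a signature $\kappa$,
\begin{equation}\label{eq:norm}
P_\lambda(1^z)=\frac{(z\theta)_\lambda}{(n\theta)_\lambda}P_\lambda(1^n),\qquad
\bigl\langle Q_\lambda(1/y)P_\kappa(y)\bigr\rangle_n=\delta_{\lambda\kappa}\frac{(n\theta)_\lambda}{(n\theta+1-\theta)_\lambda}.
\end{equation}
In particular $\langle P_\kappa\rangle_n=0$ for $\kappa\ne0$. We average series term by term; only terms of total degree zero contribute.

Let $\omega_z$ be the algebra map with $\omega_z(p_r)=zp_r$, as in \cite{nt}. Stanley's duality \cite[Theorem 3.3]{st} reads
\begin{equation}\label{eq:dual}
Q_\lambda(x;\alpha)=(-1)^{|\lambda|}\omega_{-1/\alpha}\bigl(P_{\lambda'}(x;1/\alpha)\bigr).
\end{equation}
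Finally, Kadell's integral \cite{ka} and its limit give the Jacobi and Laguerre averages
\begin{equation}\label{eq:kadell}
\E^{\rm J}P_\lambda=\frac{P_\lambda(1^n)\,(a+(n-1)\theta)_\lambda}{(a+b+2(n-1)\theta)_\lambda},\qquad
\E^{\rm L}P_\lambda=P_\lambda(1^n)\,(a+(n-1)\theta)_\lambda.
\end{equation}

\subsection{Reductions}\label{sec:red}

Our families of polynomials are indexed by integers such as $n$ and $R$, written in unary. We write $F\preceq G$ if the family $F$ has arithmetic circuits of polynomial size over $\C$ with additional gates that evaluate members of $G$ with polynomially bounded indices \cite{bu}. This relation is transitive, and $G$ is $\mathrm{VNP}$-hard if $\per\preceq G$.

The next lemma is standard. Part (4) is due to Bl\"aser and Jindal \cite{bj}.

\begin{lemma}\label{lem:tools}
Each of the following needs only polynomially many arithmetic operations and evaluations of $F$, provided that all degrees and orders involved are polynomially bounded.
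\begin{enumerate}
\item Substituting Laurent series in $\ep$ into a polynomial $F$, and extracting a coefficient.
\item Determining a rational function $F(M)$, and hence its limit at infinity, from its values at integers $M\ge M_0$, when a multiple $q(M)$ of its denominator is known.
\item Evaluating a homogeneous polynomial $F$, using only points whose first coordinate is $1$.
\item Evaluating a symmetric polynomial $F(x_1,\ldots,x_k)$ at the roots of a monic polynomial $p$ given by its coefficients. For rational $p$, it suffices to use points with distinct positive rational coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Truncate the series at a sufficiently high order and interpolate in $\ep$. (2) Interpolate $qF$ at integers where $q\ne0$. (3) Scaling gives the values when the first coordinate is $1,2,\ldots,\deg F+1$, and we interpolate in this coordinate.

(4) Put $p_0=\prod_{i=1}^k(x-i)$. The roots $x_i(\ep)=i+O(\ep)$ of $p_0+\ep(p-p_0)$ are computed term by term, dividing only by the constants $p_0'(i)$. By symmetry, $F(x(\ep))$ is a polynomial in $\ep$ of degree at most $\deg F$. We find its coefficients by (1) and put $\ep=1$. Small interpolation nodes in (1) give points near $(1,\ldots,k)$.
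\end{proof}

When the parameters are rational, each reduction below consists of a bounded number of nested uses of this lemma, together with linear algebra and arithmetic of truncated series over $\mathbb Q$. All the constants are explicit and have polynomial bit length. So these reductions are also polynomial-time Turing reductions, and we do not repeat this each time.

\section{Particles with separate weights}\label{sec:omega}

In this section, we define the polynomials which connect $\beta$-ensembles with the permanent. For $\gamma\in\C$, expand each factor of
\[W_\gamma(y_1,\ldots,y_n)=\prod_{s<t}(1-y_t/y_s)^\gamma\]
by the binomial series in $y_t/y_s$. The height of a monomial $y^k$ is $\hgt k=\sum_ssk_s$, so that $y_t/y_s$ has height $t-s$. A monomial of height $H$ in $W_\gamma$ is a product of at most $H$ such ratios. Hence its exponents lie in $[-H,H]$, and its coefficient is a polynomial in $\gamma$ of degree at most $H$.

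\begin{definition}
For variables $w_{s,k}$ with $1\le s\le n$ and $|k|\le H$, we put
\[\Omega^\gamma_{n,H}(w)=\sum_{\hgt k=H}\bigl([y^k]W_\gamma\bigr)\,w_{1,k_1}\cdots w_{n,k_n}.\]
For a vector $\bq\in\Z_{>0}^n$ of charges, we define $\Omega^\gamma_{\bq,H}$ in the same way from the series $W_{\gamma,\bq}=\prod_{s<t}(1-y_t/y_s)^{\gamma q_sq_t}$.
\end{definition}

Thus $\Omega^\gamma$ applies an arbitrary linear form $y_s^k\mapsto w_{s,k}$ to each variable separately. If all charges are equal to $r$, then $\Omega^\gamma_{\bq,H}=\Omega^{\gamma r^2}_{n,H}$.

\begin{lemma}\label{lem:per}
If $\gamma$ is a positive even integer, then $\per\preceq\Omega^\gamma$.
\end{lemma}

\begin{proof}
Here $W_\gamma=\prod_sy_s^{-\gamma(n-s)}\prod_{s<t}(y_s-y_t)^\gamma$, and all its heights are at most $\gamma n^3$. For an $n\times n$ matrix $X$, put $w_{s,k}=\sum_{j=1}^nX_{sj}\,j^{k+\gamma(n-s)}$. Then
\[\sum_{H\le\gamma n^3}\Omega^\gamma_{n,H}(w)=\sum_{j_1,\ldots,j_n}\prod_sX_{sj_s}\prod_{s<t}(j_s-j_t)^\gamma=\per X\cdot\prod_{s<t}(t-s)^\gamma.\qedhere\]
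\end{proof}

\section{The circular ensemble}\label{sec:circ}

In this section, we reduce the permanent to the family $Z^{{\rm C},\beta}$ of circular averages.

\subsection{An integral operator built from one-variable forms}

Let $c$ and $\theta$ be indeterminates, and put $c_s=c-(s-1)\theta$. We define linear forms on Laurent polynomials by
\[\B_s(u^k)=\frac{(c_s)_k}{(c_s+1-\theta)_k}\quad(k\in\Z),\qquad\B=\B_1\otimes\cdots\otimes\B_n.\]
For variables $\xi_1,\ldots,\xi_n$, we write $\xi u=(\xi_1u_1,\ldots,\xi_nu_n)$ and
\[A_s(u)=\prod_{r<s}\Bigl(1-\frac{\xi_su}{\xi_r}\Bigr)\prod_{t>s}\Bigl(1-\frac{\xi_t}{\xi_su}\Bigr).\]
For a symmetric Laurent polynomial $F$, we put
\[(TF)(\xi)=\B\Bigl(F(\xi u)\,W_{2\theta}(\xi u)\prod_sA_s(u_s)^{-\theta}\Bigr).\]
The argument is expanded in the ratios $\xi_{s+1}/\xi_s$. Each coefficient is a Laurent polynomial in $u$, to which we apply $\B$.

The operator $T$ is of the type of Baxter's $Q$-operator, and the proof below is the usual argument with a kernel function. See \cite{kms} for a related operator and \cite{sh} for similar $q$-operators on formal series.

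\begin{prop}\label{prop:T}
For every signature $\lambda$, we have
\[TP_\lambda=\frac{(c)_\lambda}{(c+1-\theta)_\lambda}P_\lambda(\xi).\]
\end{prop}

\begin{proof}
We first show that $D_\xi TF=TD_yF$. Put $y=\xi u$ and
\begin{align*}
\rho(y)&=W_{2\theta}(y)\prod_sy_s^{(n+1-2s)\theta},\\
K(\xi,y)&=\prod_s\xi_s^{-c_s}y_s^{c-(n-s)\theta}\Bigl(1-\frac{y_s}{\xi_s}\Bigr)^{-\theta}
\prod_{s<t}\Bigl(1-\frac{y_t}{\xi_s}\Bigr)^{-\theta}\Bigl(1-\frac{\xi_t}{y_s}\Bigr)^{-\theta}.
\end{align*}
Since $\vartheta_s\log\rho=\theta\sum_{t\ne s}\frac{y_s+y_t}{y_s-y_t}$, we have $\rho D_y=\sum_s\vartheta_s\circ\rho\,\vartheta_s$. The function $K$ has the same logarithmic derivatives as
\[\prod_s\Bigl(\frac{\xi_s}{y_s}\Bigr)^{n\theta-c}\prod_{s,t}\Bigl(1-\frac{\xi_s}{y_t}\Bigr)^{-\theta}
=\prod_s\Bigl(\frac{\xi_s}{y_s}\Bigr)^{n\theta-c}\sum_\kappa Q_\kappa(\xi)P_\kappa(1/y).\]
As $D$ is invariant under $y\mapsto1/y$, each term on the right has the same eigenvalue for $D_\xi$ and $D_y$. Now $K^{-1}(D_\xi-D_y)K$ is a rational function determined by the logarithmic derivatives of $K$. Therefore $D_\xi K=D_yK$.

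Each coefficient of $D_\xi TF-TD_yF$ is rational in $c$ and $\theta$. To show that a given coefficient vanishes, we may thus assume that $\theta<-2$ and that $c$ is real and large. Then $\B_s$ is, on the finitely many monomials involved, the normalized integral against $u^{c_s-1}(1-u)^{-\theta}du$ on $(0,1)$. Since
\[K\rho=W_{2\theta}(\xi u)\prod_su_s^{c_s}(1-u_s)^{-\theta}A_s(u_s)^{-\theta},\]
we have $TF=C\int K\rho F\prod_sdu_s/u_s$ coefficientwise, where $C$ depends only on $n,c,\theta$. In the coordinates $(\xi,u)$, the operator $\vartheta_s$ becomes $u_s\partial_{u_s}$, and $\xi_s\partial_{\xi_s}$ at fixed $y$ becomes $\xi_s\partial_{\xi_s}-u_s\partial_{u_s}$. By our choice of $c$ and $\theta$, integration by parts in $u$ gives no boundary terms. Hence
\[D_\xi TF=C\!\int(D_\xi K)\rho F=C\!\int(D_yK)\rho F=C\!\int K\rho\,D_yF=TD_yF.\]

We return to indeterminate $c$ and $\theta$. Both $TP_\lambda$ and $P_\lambda(\xi)$ are $\xi^\lambda$ times power series in the $\xi_{s+1}/\xi_s$, with constant terms $\B(u^\lambda)$ and $1$. Suppose that the eigenfunction $TP_\lambda-\B(u^\lambda)P_\lambda$ of $D_\xi$ is nonzero. Then a monomial $\xi^{\lambda+k}$ of least height in it satisfies $\hgt k>0$ and $e(\lambda+k)=e(\lambda)$. This is impossible, because the coefficient of $\theta$ in $e(\lambda)-e(\lambda+k)$ is $2\hgt k$. Finally, $\B(u^\lambda)=(c)_\lambda/(c+1-\theta)_\lambda$.
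\end{proof}

\begin{exam}
For $n=2$ and $F=1$, the coefficient of $\xi_2/\xi_1$ in $TF$ is
\[\theta\,\B\Bigl(u_2+\frac1{u_1}-\frac{2u_2}{u_1}\Bigr)
=\theta\Bigl(\frac{c-\theta}{c+1-2\theta}+\frac{c-\theta}{c-1}-\frac{2(c-\theta)^2}{(c+1-2\theta)(c-1)}\Bigr)=0.\]
\end{exam}

From now on $\theta$ is a positive number and $\xi_s=\ep^s$. For a symmetric polynomial $F$, Proposition \ref{prop:T} shows that $TF$ has no pole at $c=n\theta$. By \eqref{eq:cauchy} and \eqref{eq:norm},
\begin{equation}\label{eq:Tcirc}
TF\big|_{c=n\theta}=\Bigl\langle F(y)\prod_{r,s}(1-\ep^r/y_s)^{-\theta}\Bigr\rangle_n.
\end{equation}

\subsection{Separating the weights}

In $TF$, the $s$-th particle lives at the scale $\ep^s$. We use this to let a single function act differently on different particles.

\begin{prop}\label{prop:sep}
If $0<\beta<2$, then $\Omega^\beta\preceq Z^{{\rm C},\beta}$.
\end{prop}

\begin{proof}
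Fix $n$, $H$ and $w$. Put
\[L=3H+1,\qquad L_s=2L(n+1-s),\qquad\nu_s=-L(n+1-s)^2,\qquad\nu=\sum_s\nu_s.\]
At $c=n\theta$, the numbers $\B_s(u^k)$ with $k\ge0$ are the moments of the beta distribution with parameters $(n+1-s)\theta$ and $1-\theta$. Both parameters are positive. So the matrix $(\B_s(u^{L_s+j+k}))_{|j|,|k|\le H}$ is positive definite. Solving a linear system, we find a Laurent polynomial $\pi_s(u)$ with exponents in $[-H,H]$ such that
\begin{equation}\label{eq:pi}
\B_s\bigl(u^{L_s+k}\pi_s(u)\bigr)\big|_{c=n\theta}=w_{s,k}\qquad(|k|\le H).
\end{equation}
Let $G_s(u)$ be $\pi_s(u)A_s(u)^\theta$ truncated after the term $\ep^H$. Its exponents in $u$ lie in $[-2H,2H]$. We define a polynomial in $y$ by
\[G(y)=\sum_{r=1}^n\ep^{\nu_r}(y/\ep^r)^{L_r}\,G_r(y/\ep^r).\]
At $y=\ep^su$, the order in $\ep$ of the $r$-th term is at least
\[\nu_r+(s-r)L_r-2H|s-r|=\nu_s+L(s-r)^2-2H|s-r|,\]
which exceeds $\nu_s+H$ for $r\ne s$. Hence $F=\prod_sG(y_s)$ satisfies
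\[\ep^{-\nu}F(\xi u)W_\beta(\xi u)\prod_sA_s(u_s)^{-\theta}\equiv W_\beta(\xi u)\prod_su_s^{L_s}\pi_s(u_s)\pmod{\ep^{H+1}}.\]
We take the coefficient of $\ep^H$ and apply $\B$. On the right, this selects the part of $W_\beta$ of height $H$, and only nonnegative powers of the $u_s$ occur. So we may put $c=n\theta$. By \eqref{eq:Tcirc} and \eqref{eq:pi},
\[\Omega^\beta_{n,H}(w)=[\ep^{H+\nu}]\Bigl\langle\prod_sf(y_s)\Bigr\rangle_n,\qquad f(y)=G(y)\prod_{r=1}^n(1-\ep^r/y)^{-\theta}.\]
We may cut off the last product after the term $y^{-n\deg G}$, since the omitted terms only produce negative total degree. Then $f$ is a Laurent polynomial in $y$ and $\ep$ of polynomial degree, and Lemma \ref{lem:tools}(1) completes the proof.
\end{proof}

\subsection{Merging consecutive particles}

In this subsection, we merge a particle of charge $p\ge1$ with the next $m\ge1$ particles of charge $1$. We write $\gamma=2\theta>0$, take circular averages at the exponent $\gamma$, and assume that
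\begin{equation}\label{eq:hyp}
\gamma\text{ is irrational,}\qquad\text{or}\qquad m=1\text{ and }\gamma p\notin\Z.
\end{equation}
For an integer $M\ge0$ and a symmetric Laurent polynomial $F(v_1,\ldots,v_m)$, we put
\[\Pi_MF=\frac1{C_M}\Bigl\langle F(v)\prod_{j=1}^m\Bigl(\frac y{v_j}\Bigr)^M\Bigl(1-\frac{v_j}y\Bigr)^{\gamma p}\Bigr\rangle_m,\qquad
C_M=\frac{(-\gamma p)_{(M^m)}}{(m\theta+1-\theta)_{(M^m)}}.\]
The average is over $v$, and $C_M\ne0$ by \eqref{eq:hyp}.

\begin{lemma}\label{lem:Pi}
Suppose that the exponents of $F$ lie in $[-H,H]$. For $M\ge H$, the Laurent polynomial $\Pi_MF$ is a rational function of $M$ whose denominator divides
\[q(M)=\prod_{i=1}^m\prod_{|j|\le H}\bigl(M+j-\gamma p-(i-1)\theta\bigr)\bigl(M+j+1+(m-i)\theta\bigr).\]
Its limit as $M\to\infty$ is $F(y,\ldots,y)$.
\end{lemma}

\begin{proof}
By triangularity, we may take $F=P_\kappa$ with all $|\kappa_i|\le H$. Specializing \eqref{eq:cauchy} to $1^{-2p}$ and using \eqref{eq:norm}, we obtain
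\[\prod_j(1-v_j/y)^{\gamma p}=\sum_\lambda y^{-|\lambda|}\frac{(-\gamma p)_\lambda}{(m\theta)_\lambda}P_\lambda(1^m)Q_\lambda(v).\]
For the partition $\lambda=(M^m)+\kappa^*$, we have $P_\kappa(v)\prod_jv_j^{-M}=P_\lambda(1/v)$ and $P_\lambda(1^m)=P_\kappa(1^m)$. Only this $\lambda$ contributes to the average, and \eqref{eq:norm} gives
\[\Pi_MP_\kappa=P_\kappa(y,\ldots,y)\prod_{i=1}^m\frac{(M-\gamma p-(i-1)\theta)_{\kappa_i^*}}{(M+1+(m-i)\theta)_{\kappa_i^*}}.\]
The denominator of the product divides $q(M)$, and each factor tends to $1$.
\end{proof}

To carry out $\Pi_M$ inside $\Omega^\gamma$, we express the circular average through one-variable forms.

\begin{lemma}\label{lem:phi}
There are linear forms $\phi_1,\ldots,\phi_m$ with $\phi_j(v^k)\in\ep^{jk}\C[[\ep]]$ such that, for every symmetric Laurent polynomial $F$,
\[(\phi_1\otimes\cdots\otimes\phi_m)(FW_\gamma)\in\langle F\rangle_m+\ep\,\C[[\ep]].\]
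\end{lemma}

\begin{proof}
For $m=1$, let $\phi_1$ be the constant term. Otherwise $\theta$ is irrational. We take $n=m$ and $c=m\theta$ in Proposition \ref{prop:T}, and put $\phi_j(v^k)=\ep^{jk}\B_j(u^kA_j(u)^{-\theta})$. This is defined, because $c_j\notin\Z$ and $c_j+1-\theta>0$. For $F=P_\kappa$ the left-hand side is $\B(u^\kappa)P_\kappa(\ep,\ldots,\ep^m)$. It vanishes if $\kappa_m<0$, since $c_m+1-\theta=1$. It is divisible by $\ep$ if $\kappa$ is a nonzero partition, and it is $1$ if $\kappa=0$.
\end{proof}

\begin{prop}\label{prop:merge}
Let $\bq\in\Z_{>0}^n$, and let $S$ be a set of indices $s$ with $q_s=p+m$. Let $\bq'$ be obtained by replacing $q_s$ with the $m+1$ entries $p,1,\ldots,1$ for each $s\in S$. Then $\Omega^\gamma_{\bq,H}$ has a circuit with gates $\Omega^\gamma_{\bq',H'}$, where the size and the $H'$ are polynomially bounded in $n,m,H$.
\end{prop}

\begin{proof}
We divide the variables of $W_{\gamma,\bq'}$ into $n$ consecutive groups. Group $s$ is $y_s,v_{s1},\ldots,v_{sm}$ if $s\in S$, and $y_s$ alone otherwise. Then
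\[W_{\gamma,\bq'}=U\prod_{s\in S}V_s,\qquad V_s=W_\gamma(v_{s1},\ldots,v_{sm})\prod_j(1-v_{sj}/y_s)^{\gamma p},\]
where $U$ is the product of the factors joining different groups. Give every variable of group $s$ the degree $s$. Each $V_s$ has degree $0$. The part $U_H$ of $U$ of degree $H$ is a Laurent polynomial, symmetric in $v_{s1},\ldots,v_{sm}$ for each $s\in S$. Its monomials are products of at most $H$ ratios of variables. Putting all $v_{sj}=y_s$ turns $U_H$ into the part of $W_{\gamma,\bq}$ of height $H$.

Let $\psi_s(y_s^k)=w_{s,k}$ for $|k|\le H$, and $\psi_s(y_s^k)=0$ otherwise. Apply $\Pi_M$ to $U_H$ in every group $s\in S$, then apply all the $\psi_s$, and call the result $\Sigma(M)$. By Lemma \ref{lem:Pi}, $\Sigma(M)$ is rational for $M\ge H$, its denominator divides $q(M)^{|S|}$, and
\[\lim_{M\to\infty}\Sigma(M)=\Omega^\gamma_{\bq,H}(w).\]
By Lemma \ref{lem:tools}(2), it suffices to compute $\Sigma(M)$ for polynomially bounded $M$.

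Apply $\psi_s$ to each $y_s$ and $\phi_j$ to each $v_{sj}$ in the series
\[U_H\prod_{s\in S}\Bigl(V_s\prod_j(y_s/v_{sj})^M\Bigr).\]
A term which uses a monomial of height $h$ of $\prod_sV_s$ has order at least $h-mH-nm^2M$ in $\ep$, so the result is a well-defined Laurent series. By Lemma \ref{lem:phi}, applied in each group, its coefficient of $\ep^0$ is $C_M^{|S|}\Sigma(M)$. Only $h\le mH+nm^2M$ contributes to this coefficient, and the monomials of $U_H$ have height at most $(2m+1)H$. Hence
\[C_M^{|S|}\Sigma(M)=[\ep^0\eta^H]\sum_{H'\le(3m+1)H+nm^2M}\Omega^\gamma_{\bq',H'}(w'),\]
where $\eta$ records the degree and $w'$ is given by
\begin{gather*}
y_s^k\mapsto\eta^{sk}\psi_s(y_s^k)\quad(s\notin S),\\
y_s^k\mapsto\eta^{sk}\psi_s(y_s^{k+mM}),\qquad v_{sj}^k\mapsto\eta^{sk}\phi_j(v^{k-M})\quad(s\in S).
\end{gather*}
Two applications of Lemma \ref{lem:tools}(1) finish the proof.
\end{proof}

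\begin{theorem}\label{thm:omega}
If $\gamma>0$ is not an integer, then $\per\preceq\Omega^\gamma$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:per}, it is enough to reach a positive even exponent.

Let $\gamma=g/d$ in lowest terms, where $d\ge2$, and let $2\le r\le d$. Starting from $\bq=(r,\ldots,r)$, we apply Proposition \ref{prop:merge} with $m=1$ and $p=r-1,\ldots,1$ in turn. This is allowed since $\gamma p\notin\Z$, and the number of steps depends only on $\gamma$. We obtain $\Omega^{\gamma r^2}\preceq\Omega^\gamma$. If $d$ is even, $r=d$ gives the even exponent $gd$. If $d$ is odd, $r=2$ gives the exponent $4g/d$, which still has denominator $d$. From it, $r=d$ gives $4gd$.

Let $\gamma$ be irrational. Proposition \ref{prop:merge} with $p=1$ and $m=z-1$ computes $\Omega^{\gamma z^2}_{n,H}$ from $\Omega^\gamma$ for $z=2,\ldots,2H+2$. But $\Omega^{\gamma z^2}_{n,H}$ is a polynomial in $z$ of degree at most $2H$. Interpolating it at $z=\sqrt{2/\gamma}$, we obtain $\Omega^2\preceq\Omega^\gamma$.
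\end{proof}

\subsection{The duality and the conclusion}

We now pass from $\beta<2$ to $\beta>2$. Dualities of this kind for averages of characteristic polynomials are well known \cite{de,fo}; we need the fact that this one can be computed efficiently.

\begin{lemma}\label{lem:dual}
For every $\beta>0$, we have $Z^{{\rm C},\beta}\preceq Z^{{\rm C},4/\beta}$.
\end{lemma}

\begin{proof}
Write $f=y^{-R}G$. By Lemma \ref{lem:tools}(3) we may assume $G(0)=1$, so that $G=\exp(\theta\sum_rp_ry^r/r)$ for some numbers $p_r$. By \eqref{eq:cauchy} and \eqref{eq:norm},
\begin{equation}\label{eq:rect}
\Bigl\langle\prod_{s=1}^ny_s^{-R}G(y_s)\Bigr\rangle_n^\beta=Q_{(R^n)},
\end{equation}
evaluated at the power sums $p_r$. Replacing $\theta$ by $1/\theta$ and $p_r$ by $-\theta p_r$ changes $G$ into $G^{-1/\theta}$. So \eqref{eq:dual} gives
\[\Bigl\langle\prod_{s=1}^ny_s^{-R}G(y_s)\Bigr\rangle_n^\beta
=C\,\Bigl\langle\prod_{s=1}^Ry_s^{-n}G(y_s)^{-1/\theta}\Bigr\rangle_R^{4/\beta}.\]
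Here $(-1)^{nR}C$ is the ratio $P_{(n^R)}/Q_{(n^R)}$ at the parameter $1/\alpha$, which is explicit by \eqref{eq:norm}. The series $G^{-1/\theta}=\sum_r\binom{-1/\theta}r(G-1)^r$ is needed only up to degree $nR$.
\end{proof}

\begin{theorem}\label{thm:circ}
If $\beta\notin\{1,2,4\}$, then $\per\preceq Z^{{\rm C},\beta}$.
\end{theorem}

\begin{proof}
Put $\gamma=\min(\beta,4/\beta)$, so that $0<\gamma<2$ and $\gamma\ne1$. Theorem \ref{thm:omega}, Proposition \ref{prop:sep} and Lemma \ref{lem:dual} give $\per\preceq\Omega^\gamma\preceq Z^{{\rm C},\gamma}\preceq Z^{{\rm C},\beta}$.
\end{proof}

\begin{exam}
For $\beta=6$, merging the particles in threes gives
\[\per\preceq\Omega^6\preceq\Omega^{2/3}\preceq Z^{{\rm C},2/3}\preceq Z^{{\rm C},6}.\]
For $\beta=4$ we still have $\Omega^1\preceq Z^{{\rm C},1}\preceq Z^{{\rm C},4}$. But for $\gamma=p=m=1$ the constant $C_M$ vanishes for $M\ge2$, so the merging breaks down.
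\end{exam}

\section{The ensembles on the real line}\label{sec:line}

In this section, we complete the proof of Theorem \ref{thm:A}. The superscripts G, L and J refer to the Gaussian, Laguerre and Jacobi ensembles.

\begin{theorem}\label{thm:line}
For every $\beta>0$, the family $Z^{{\rm C},\beta}$ reduces to each of $Z^{{\rm G},\beta}$, $Z^{{\rm L},\beta}$ and $Z^{{\rm J},\beta}$. In particular, so does the permanent if $\beta\notin\{1,2,4\}$.
\end{theorem}

\begin{proof}
For a polynomial $G$, write $F=\prod_sG(x_s)=\sum_\lambda F_\lambda P_\lambda$ and $d=\deg F$. We put
\[\Lambda_c(G)=\sum_\lambda F_\lambda P_\lambda(1^n)(c)_\lambda.\]
This is a polynomial in $c$ and the coefficients of $G$, of degree at most $d$ in $c$. Since $(-R)_\lambda=0$ for $\lambda_1>R$, we have
\[[\eta^{nR}]\Lambda_{-R}\bigl(G(\eta x)\bigr)=(-R)_{(R^n)}F_{(R^n)}=(-R)_{(R^n)}\Bigl\langle\prod_sy_s^{-R}G(y_s)\Bigr\rangle_n.\]
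As $(-R)_{(R^n)}\ne0$, this shows $Z^{{\rm C},\beta}\preceq\Lambda$.

We first consider the Laguerre ensemble. Put $c_0=a+(n-1)\theta$. For integers $M\ge0$, \eqref{eq:kadell} gives
\[\E^{\rm L}\prod_sx_s^MG(x_s)=(c_0)_{(M^n)}\,\Lambda_{c_0+M}(G).\]
The factor $(c_0)_{(M^n)}$ is positive, and interpolation in $M$ gives $\Lambda\preceq Z^{{\rm L},\beta}$.

We next consider the Jacobi ensemble. By \eqref{eq:kadell} with $b+M$ in place of $b$,
\[\frac{\E^{\rm J}\prod_s(1-x_s)^MG(Mx_s)}{\E^{\rm J}\prod_s(1-x_s)^M}
=\sum_\lambda F_\lambda P_\lambda(1^n)\frac{(c_0)_\lambda\,M^{|\lambda|}}{(M+a+b+2(n-1)\theta)_\lambda}.\]
All $\lambda$ here lie in the rectangle $((\deg G)^n)$, so there is a common denominator of degree $d$. The limit as $M\to\infty$ is $\E^{\rm L}F$. Hence $Z^{{\rm L},\beta}\preceq Z^{{\rm J},\beta}$ by Lemma \ref{lem:tools}(2).

Finally, we consider the Gaussian ensemble. In the Laguerre weight with parameter $1+\ep^{-2}$, substitute $x=\ep^{-2}+u/\ep$. Up to a constant, the weight becomes
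\[e^{-u^2/2}V(u),\qquad V(u)=\exp\sum_{j\ge3}\frac{(-1)^{j-1}\ep^{j-2}u^j}j.\]
By Laplace's method, the asymptotic expansions of the integrals as $\ep\to0$ are obtained by expanding $V$ in $\ep$ and integrating term by term. With $c=\ep^{-2}+1+(n-1)\theta$, we obtain the identity of formal Laurent series
\[\Lambda_c(G)\cdot\E^{\rm G}\prod_sV(u_s)=\E^{\rm G}\prod_sG(\ep^{-2}+u_s/\ep)\,V(u_s).\]
The second factor on the left is $1+O(\ep)$ and does not depend on $G$. The first is a polynomial in $\ep^{-2}$ of degree at most $d$. To determine it, we may therefore truncate $V$ after $\ep^{2d}$, which leaves a polynomial in $u$ of degree at most $6d$. Lemma \ref{lem:tools}(1) gives $\Lambda\preceq Z^{{\rm G},\beta}$.
\end{proof}

For completeness, we recall the classical cases.

\begin{prop}[{\cite{db,fo}}]\label{prop:easy}
Theorem \ref{thm:A}(1) holds.
\end{prop}

\begin{proof}
Let $\mu$ be a measure on the line with finite moments, and put $m_k=\int x^kf\,d\mu$. For $\beta=2$, $4$ and $1$, the partition function of $f\,d\mu$ is proportional to
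\begin{gather*}
\det(m_{i+j})_{0\le i,j<n},\qquad\Pf\bigl((j-i)m_{i+j-1}\bigr)_{0\le i,j<2n},\\
\Pf\Bigl(\iint\sgn(y-x)\,x^iy^jf(x)f(y)\,d\mu(x)\,d\mu(y)\Bigr)_{0\le i,j<n},
\end{gather*}
respectively. For odd $n$, the last matrix is bordered by the $m_i$. Dividing by the value at $f=1$ gives $Z_{n,R}$. Up to constant factors which cancel in this quotient, the entries are averages of symmetric polynomials over the ensembles with one or two particles. For rational parameters, these are computed in polynomial time by \eqref{eq:kadell}, or in the Gaussian case by the substitution $x\pm y$.

On the circle, the formulas for $\beta=2$ and $4$ become $\det(f_{i-j})_{1\le i,j\le n}$ and $\Pf((j-i)f_{2n+1-i-j})_{1\le i,j\le2n}$. The case $\beta=1$ follows by Lemma \ref{lem:dual}.
\end{proof}

\section{Correlation functions and related problems}\label{sec:further}

In this section, we deduce Theorems \ref{thm:B} and \ref{thm:C}.

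\subsection{Correlation functions}

\begin{theorem}\label{thm:corr}
For rational $\beta>0$, the exact evaluation of $Z^{{\rm G},\beta}$ reduces in polynomial time to the approximation problem of Theorem \ref{thm:B}. Hence that problem is $\#\mathrm P$-hard if $\beta\notin\{1,2,4\}$.
\end{theorem}

\begin{proof}
Put $k=nR$, and write
\[\prod_{i=1}^k\prod_{s=1}^n(1-\tau\sigma_ix_s)^\beta=\sum_{d\ge0}\tau^dh_d(\sigma,x),\qquad E_d(\sigma)=\E^{\rm G}h_d(\sigma,x).\]
If $f(0)=1$ and $\prod_i(1-\sigma_ix)\equiv f(x)^{1/\beta}\pmod{x^{k+1}}$, then $Z_{n,R}(f)=\sum_{d\le k}E_d(\sigma)$. By Lemma \ref{lem:tools}(3) and (4), it suffices to compute the symmetric polynomials $E_0,\ldots,E_k$ at distinct positive rationals $\sigma_i$.

These values have a known common denominator $N_0$ of polynomial bit length. Indeed, $d!\,h_d$ is a polynomial in $\beta$ and the power sums of $\sigma$ and $x$ with integer coefficients. Moreover, the Gaussian average of a product of power sums of total degree $d$ is a polynomial in $\Z[\theta]$ of degree at most $d$. This follows by induction from the integration by parts
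\[\E[p_rF]=\E\Bigl[\Bigl((1-\theta)(r-1)p_{r-2}+\theta\sum_{i+j=r-2}p_ip_j\Bigr)F+\sum_sx_s^{r-1}\partial_sF\Bigr],\]
where $p_0=n$.

Next we bound the remainder
\[\mathcal R=\prod_{i,s}|1-\tau\sigma_ix_s|^\beta-\sum_{d\le k}\tau^dh_d\qquad(0<\tau\le1).\]
Put $X=\max_{i,s}|\sigma_ix_s|$ and $N=\lceil\beta nk\rceil$. Cauchy's estimate gives $|h_d|\le2^N(2X)^d$. If $\tau X\le\frac14$, then $|\mathcal R|\le2^{N+1}(2\tau X)^{k+1}$. Otherwise the product is at most $2^N(4\tau X)^N$, and the sum is at most $2^{N+1}(4\tau X)^k$ in absolute value. In both cases,
\[|\mathcal R|\le2^{N+2}(4\tau X)^{k+1}(1+4X)^N.\]
The variable $\sum_sx_s^2$ has the $\chi^2$ distribution with $n+\beta\binom n2$ degrees of freedom, which bounds the moments of $X$. So we can compute an integer $K\ge1$ of polynomial bit length with $|E_d|\le K$ for $d\le k$ and
\[\Bigl|\,\mathcal C_n\Bigl(\frac1{\tau\sigma_1},\ldots,\frac1{\tau\sigma_k}\Bigr)\prod_i(\tau\sigma_i)^{\beta n}-\sum_{d\le k}\tau^dE_d\Bigr|\le K\tau^{k+1}.\]

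Take $\tau=1/(8N_0K)$. One oracle call with polynomial $B$ gives the first term on the left with additive error at most $\tau^{k+1}$. Suppose that $E_0,\ldots,E_{d-1}$ are known. Subtracting their contribution and dividing by $\tau^d$ gives $E_d$ with error at most $3K\tau<1/(2N_0)$. Rounding to a multiple of $1/N_0$ determines $E_d$.
\end{proof}

\subsection{Lattice gases, hyperdeterminants and rectangles}

\begin{cor}\label{cor:lattice}
For a positive integer $\beta$, the function $S_\beta$ is computable in polynomial time if $\beta\in\{1,2,4\}$, and is $\#\mathrm P$-complete otherwise.
\end{cor}

\begin{proof}
The formulas in the proof of Proposition \ref{prop:easy} hold for discrete measures, which gives the first assertion. Membership in $\#\mathrm P$ is clear.

Take $w_x=f(x/L)$ with $\deg f\le R$, and put $N=n+\beta\binom n2$. The sum of a homogeneous polynomial of degree $j$ over $1\le x_1<\cdots<x_n\le L$ is a polynomial in $L$ of degree at most $j+n$. Hence $L^{-N}S_\beta$ is a polynomial in $1/L$ of degree at most $N+nR$. As a Riemann sum, it tends to
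\[\frac1{n!}\int_{[0,1]^n}\prod_sf(x_s)\prod_{s<t}|x_s-x_t|^\beta\,dx.\]
We find this limit by Lemma \ref{lem:tools}(2) and divide by its value at $f=1$. This computes $Z^{{\rm J},\beta}$ with $a=b=1$ from $S_\beta$ with rational weights. To make the weights positive integers, add a large constant to all of them, interpolate in this constant, and clear denominators. Theorem \ref{thm:line} now applies.
\end{proof}

For even $\beta$, the Hankel hyperdeterminant of order $\beta$ is
\[\mathcal H_n^\beta(m_0,m_1,\ldots)=\frac1{n!}\sum_{\pi_1,\ldots,\pi_\beta}\sgn(\pi_1\cdots\pi_\beta)\prod_{s=0}^{n-1}m_{\pi_1(s)+\cdots+\pi_\beta(s)},\]
where the $\pi_i$ run over the permutations of $\{0,\ldots,n-1\}$.

\begin{cor}\label{cor:hankel}
For even $\beta\ge6$, the family $\mathcal H^\beta$ is $\mathrm{VNP}$-hard. So is the family $(Z_{n,R})$ for every positive measure $\mu$ on $\mathbb R$ with finite moments and infinite support.
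\end{cor}

\begin{proof}
Expanding $\beta$ Vandermonde determinants shows that $Z_{n,R}(f)$ is a nonzero constant times $\mathcal H_n^\beta$ at the moments $m_k=\int x^kf\,d\mu$ \cite{lt}. Theorem \ref{thm:line} thus gives the first assertion. Only $m_0,\ldots,m_{\beta(n-1)}$ occur. For $R=\beta(n-1)$, the linear map from $f$ to these moments has a positive definite matrix, so it is invertible. This gives the second assertion.
\end{proof}

\begin{cor}\label{cor:rect}
For fixed $\alpha>0$, the family $Q_{(R^n)}(x_1,\ldots,x_k;\alpha)$ belongs to $\mathrm{VP}$ if $\alpha\in\{\frac12,1,2\}$, and is $\mathrm{VNP}$-hard otherwise.
\end{cor}

\begin{proof}
By \eqref{eq:rect} with $G\equiv\prod_i(1-x_iy)^{-\theta}\pmod{y^{nR+1}}$, this family reduces to $Z^{{\rm C},2/\alpha}$. Conversely, given $G$ with $G(0)=1$, take $k=nR$ and prescribe $\prod_i(1-x_iy)\equiv G^{-1/\theta}\pmod{y^{k+1}}$. Then Lemma \ref{lem:tools}(3) and (4) reduce $Z^{{\rm C},2/\alpha}$ to this family. The assertion follows from Theorem \ref{thm:A}.
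\end{proof}

\begin{thebibliography}{99}
\bibitem{ba} A. Barvinok, New algorithms for linear $k$-matroid intersection and matroid $k$-parity problems, Math. Programming 69 (1995).
\bibitem{bcdj} M. Bl\"aser, R. Curticapean, S. Dutta and G. Jindal, When are monomial symmetric polynomials hard?, arXiv:2610.25181.
\bibitem{bj} M. Bl\"aser and G. Jindal, On the complexity of symmetric polynomials, ITCS 2019.
\bibitem{db} N. G. de Bruijn, On some multiple integrals involving determinants, J. Indian Math. Soc. 19 (1955).
\bibitem{bu} P. B\"urgisser, Completeness and Reduction in Algebraic Complexity Theory, Springer, 2000.
\bibitem{ck} P. Chaugule, M. Kumar, N. Limaye, C. K. Mohapatra, A. She and S. Srinivasan, Schur polynomials do not have small formulas if the determinant doesn't!, arXiv:1911.12520.
\bibitem{cls} R. Curticapean, N. Limaye and S. Srinivasan, On the VNP-hardness of some monomial symmetric polynomials, FSTTCS 2022.
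\bibitem{de} P. Desrosiers, Duality in random matrix ensembles for all $\beta$, Nuclear Phys. B 817 (2009).
\bibitem{dy} F. J. Dyson, The threefold way, J. Math. Phys. 3 (1962).
\bibitem{fo} P. J. Forrester, Log-Gases and Random Matrices, Princeton University Press, 2010.
\bibitem{gu} L. Gurvits, On the complexity of mixed discriminants and related problems, MFCS 2005.
\bibitem{ka} K. W. J. Kadell, The Selberg--Jack symmetric functions, Adv. Math. 130 (1997).
\bibitem{kr} R. Khasseh and M. A. Rajabpour, Fugacity-resolved stabilizer entropy in critical quantum chains: discrete Selberg sums and exactly solvable R\'enyi indices, arXiv:2608.06995.
\bibitem{ke} P. Koev and A. Edelman, The efficient evaluation of the hypergeometric function of a matrix argument, Math. Comp. 75 (2006).
\bibitem{kms} V. B. Kuznetsov, V. V. Mangazeev and E. K. Sklyanin, $Q$-operator and factorised separation chain for Jack polynomials, Indag. Math. 14 (2003).
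\bibitem{lt} J.-G. Luque and J.-Y. Thibon, Hankel hyperdeterminants and Selberg integrals, J. Phys. A 36 (2003).
\bibitem{mac} I. G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford University Press, 1995.
\bibitem{mat} S. Matsumoto, Hyperdeterminantal expressions for Jack functions of rectangular shapes, J. Algebra 320 (2008).
\bibitem{nt} M. Nakasuji and W. Takeda, Jack multiple zeta function, arXiv:2610.36688.
\bibitem{sh} J. Shiraishi, A family of integral transformations and basic hypergeometric series, Comm. Math. Phys. 263 (2006).
\bibitem{si1} C. D. Sinclair, Ensemble averages when $\beta$ is a square integer, arXiv:1008.4362.
\bibitem{si2} C. D. Sinclair, The Hirota identity for hyperpfaffian $\tau$-functions in charge-$L$ ensembles, arXiv:2603.25866.
\bibitem{st} R. P. Stanley, Some combinatorial properties of Jack symmetric functions, Adv. Math. 77 (1989).
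\bibitem{va} L. G. Valiant, The complexity of computing the permanent, Theoret. Comput. Sci. 8 (1979).
\end{thebibliography}

\end{document}
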